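\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pd}{p.d.}
\DeclareMathOperator{\id}{i.d.}
\DeclareMathOperator{\gl}{gl.dim.}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}

\begin{document}

\title{Global dimensions of cyclotomic $q$-Schur algebras and of
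Cherednik categories $\cO$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the global dimension of cyclotomic $q$-Schur algebras over
an arbitrary field. For all non-zero parameters these algebras are shown
to be Auslander regular, and the projective dimensions of their injective
and tilting modules are expressed through the weights of simple modules.
If the level is at least two, $q\neq 1$ and the cyclotomic parameters are
powers of $q$, then the global dimension of a block is twice the smallest
rank in its Weyl group orbit, in every characteristic. For the category
$\cO$ of any rational Cherednik algebra the global dimension is twice the
largest codimension of the support of a simple module.
\end{abstract}

\section{Introduction}\label{s1}

The cyclotomic $q$-Schur algebra of level $\ell$ and rank $n$, introduced
by Dipper, James and Mathas in \cite{DJM}, is a quasi-hereditary cover of
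the Hecke algebra of the group $G(\ell,1,n)$. A good deal is known about
it. Its blocks are classified in \cite{LM}, its tilting modules are
studied in \cite{Mat}, and its module categories categorify a Fock space,
\cite{Wa}. For any complex reflection group a similar role is played by
the category $\cO$ of the rational Cherednik algebra, \cite{GGOR}. All
these categories have finite global dimension. As far as we know, its
value has been found only in special cases. In this paper we find it in
general.

Notation and the facts we quote are collected in Section~\ref{s2}.
Section~\ref{s3} deals with injective and tilting modules. In the
principal block of the BGG category $\cO$ their projective dimensions are
given by Lusztig's $\mathbf{a}$-function, by results of Mazorchuk,
\cite{Ma1,Ma2}, and this block is Auslander regular, \cite{KMM}. We
attach to a simple module $L(\lambda)$ over a cyclotomic $q$-Schur
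algebra an integer $a(\lambda)$ between $0$ and $n$, which depends only
on the set of weights of $L(\lambda)$. Theorem~\ref{t7} says that the
injective hull of $L(\lambda)$ has projective dimension $2a(\lambda)$,
gives a similar formula for tilting modules, and shows that the algebra
is Auslander regular. The proof rests on certain families of right ideals
of the Hecke algebra which have a common basis. Intersections of these
ideals give projective modules, and quotients by their sums give tilting
modules. The latter are the exterior powers of Mathas, \cite{Mat}.

Section~\ref{s4} contains the main result, a closed formula for the
global dimension of a block. In level one the global dimension of the
algebra was computed by Totaro, \cite{To}, for $q=1$ and by Donkin,
\cite[Section~4.8]{Do}, in general. Its blocks were treated by Fang, Hu
and Koenig, \cite{FHK}. If $q$ has order $e>1$ and the characteristic is
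$p>0$, then a block of weight $w$ has global dimension
$2(ew-\alpha_p(w))$, where $\alpha_p(w)$ is the sum of the $p$-adic
digits of $w$. In higher level the closest earlier result is that of
Coulembier and Mazorchuk, \cite{CM}, on blocks of parabolic category
$\cO$. It is related to the case where the characteristic is zero and $q$
is not a root of unity. We show in Theorem~\ref{t9} that for $\ell\geq 2$
the characteristic plays no role. The blocks, taken for all ranks
together, are permuted by the Weyl group of $\widehat{\mathfrak{sl}}_e$,
and the global dimension of a block is twice the smallest rank in its
orbit. The main step is to find, in the block of smallest rank, a simple
module with $a(\lambda)=n$.

Section~\ref{s5} is about rational Cherednik algebras. Here the bound
$2\dim\fh$ for the global dimension of $\cO$ follows from the comparison
of extension groups in \cite{Et}. Theorem~\ref{t16} gives the exact value
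for every block, every group and every parameter. The proof is short,
because the required input is already available: Ringel duality is
realized by homological duality, \cite{GGOR}, and the latter is perverse,
as shown by Losev, \cite{Lo}.

\section{Notation and preliminaries}\label{s2}

Let $\Bbbk$ be a field, $\ell\geq 1$ and
$q,Q_1,\dots,Q_\ell\in\Bbbk^\times$. The algebras below are cellular,
hence split, so we may and do assume that $\Bbbk$ is algebraically
closed. We write $\pd$, $\id$ and $\gl$ for the projective, injective and
global dimension.

The Ariki--Koike algebra $H=H_n$ has generators $T_0,\dots,T_{n-1}$,
subject to the braid relations of type $B$, the relations
$(T_i-q)(T_i+1)=0$ for $i\geq 1$, and $\prod_k(T_0-Q_k)=0$. Let $*$ be
the anti-involution fixing the generators. Put $X_1=T_0$ and
$X_{i+1}=q^{-1}T_iX_iT_i$. These elements commute, and $T_j$, $j\geq 1$,
commutes with every polynomial in them which is symmetric in $X_j$ and
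$X_{j+1}$. By \cite{MM}, $H$ has a non-degenerate trace form $\tau$.

A {\em pattern} $\sigma$ is a decomposition of $\{1,\dots,n\}$ into
intervals, called {\em strings}, each of which is given a {\em level} in
$\{1,\dots,\ell\}$. We write $\kappa(i)=\kappa_\sigma(i)$ for the level
of the string containing $i$, and $\mathfrak{S}_\sigma$ for the Young
subgroup preserving each string. A {\em weight} is a pattern for which
$\kappa$ is weakly increasing. Thus a weight is an $\ell$-multicomposition
of $n$ without zero parts; in particular, multipartitions are weights.
Let $\omega$ be the weight with $n$ strings of level $\ell$. For a weight
$\nu$ set
\[
u_\nu=\prod_{i=1}^n\prod_{k>\kappa(i)}(X_i-Q_k),\qquad
m_\nu=u_\nu\sum_{w\in\mathfrak{S}_\nu}T_w,\qquad M^\nu=m_\nu H.
\]
The two factors of $m_\nu$ commute, so $m_\nu^*=m_\nu$. The
{\em cyclotomic $q$-Schur algebra} is
$\cS=\cS_n=\End_H(\bigoplus_\nu M^\nu)$. Allowing zero parts, as in
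\cite{DJM,Wa}, gives a Morita equivalent algebra.

We order the rows of a multipartition $\lambda$ first by components and
then from top to bottom. For a standard $\lambda$-tableau $\ft$, let
$\row_\ft(i)$ and $\comp_\ft(i)$ be the row and the component containing
$i$. Replacing each entry of $\ft$ by the string of $\nu$ which contains
it gives a tableau $\nu(\ft)$ of {\em type} $\nu$. We write $\ft\in\sT$
if $\nu(\ft)=\sT$. A tableau of type $\nu$ is {\em semistandard} if it
increases weakly along rows and strictly down columns, and strings of
level $k$ occur only in the components $1,\dots,k$. As in \cite{DJM}, let
$d(\ft)$ be the permutation taking the row reading tableau to $\ft$, and
put $m_{\fs\ft}=T_{d(\fs)}^*m_\lambda T_{d(\ft)}$. A semistandard index
stands for a sum, for instance
$m_{\sS\ft}=\sum_{\fs\in\sS}m_{\fs\ft}$. The two indices always have the
same shape. We need the following results of \cite{DJM} (Theorems~3.26,
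4.14, 6.6 and Corollaries~5.17, 6.18).

\begin{enumerate}[(F1)]
\item The $m_{\fs\ft}$ form a cellular basis of $H$. The right cell
module $S^\lambda$ has a basis $\{m_\ft\}$, indexed by standard
$\lambda$-tableaux.
\item The $m_{\sS\ft}$, with $\sS$ semistandard of type $\nu$, form a
basis of $M^\nu$. Hence the $m_{\fs\sT}$, with $\sT$ semistandard of type
$\nu$, form a basis of $Hm_\nu$.
\item The map $f\mapsto f(m_\mu)$ identifies $\Hom_H(M^\mu,M^\nu)$ with
$M^\nu\cap Hm_\mu$. The $m_{\sS\sT}$ give a cellular basis of $\cS$, with
the anti-involution $f^*(m_\nu)=f(m_\mu)^*$. The algebra $\cS$ is
quasi-hereditary for the dominance order on multipartitions.
\end{enumerate}

We work with right $\cS$-modules. Such a module $V$ is the sum of its
weight spaces $V_\nu$. The anti-involution gives a duality which fixes
the simple modules. For a right ideal $N\subset H$ put
$Y(N)=\Hom_H(\bigoplus_\mu M^\mu,N)$. By (F3), $Y(N)$ is the submodule of
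$Y(H)$ with $Y(N)_\mu=N\cap Hm_\mu$. The module $Y(M^\nu)$ is projective
and represents the functor $V\mapsto V_\nu$.

If $f:M^\mu\to M^\nu$ and $f(m_\mu)=m_\nu h$, then $f$ acts on
$Y(H)_\nu$ as right multiplication by $h$. The same rule describes the
Weyl module $\Delta(\lambda)$, if we identify $\Delta(\lambda)_\nu$ with
the span in $S^\lambda$ of the $m_\sT=\sum_{\ft\in\sT}m_\ft$, for $\sT$
semistandard of type $\nu$.

In any highest weight category, $L(\lambda)$, $\Delta(\lambda)$,
$\nabla(\lambda)$, $P(\lambda)$, $I(\lambda)$ and $T(\lambda)$ denote the
simple, standard, costandard, and indecomposable projective, injective and
tilting objects. The category is {\em Auslander regular} if, for every
$i$, the $i$-th term of the minimal injective coresolution of a
projective generator has projective dimension at most $i$.

\section{Projective dimensions of injective and tilting
modules}\label{s3}

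\subsection{A criterion for highest weight categories}\label{s3.1}

Let $\cC$ be a highest weight category with a finite poset, and let $a$
and $b$ be functions from this poset to $\mathbb{Z}_{\geq 0}$. Consider
the following conditions.

\begin{enumerate}[(A)]
\item If $I(\mu)$ is a summand of the $j$-th term of the minimal
injective coresolution of $T(\lambda)$, then
$a(\mu)\leq j\leq b(\lambda)$.
\item If $T(\lambda)$ is a summand of the $j$-th term of the minimal
tilting coresolution of $P(\mu)$, then $b(\lambda)\leq j\leq a(\mu)$.
\end{enumerate}

In $\mathbb{Q}\otimes K_0(\cC)$ let $K^P_r$ and $K^I_r$ be spanned by the
$[P(\mu)]$ and by the $[I(\mu)]$ with $a(\mu)\leq r$, respectively. Let
$K^T_r$ be spanned by the $[T(\lambda)]$ with $b(\lambda)\leq r$.

\begin{proposition}\label{p1}
Assume that {\rm (A)} and {\rm (B)} hold in both $\cC$ and
$\cC^{\mathrm{op}}$, with the same $a$ and $b$. Then:
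\begin{enumerate}[(i)]
\item $\pd T(\lambda)=\id T(\lambda)=b(\lambda)$.
\item $\pd I(\mu)=\id P(\mu)=2a(\mu)$.
\item $\cC$ is Auslander regular, and the global dimension of a block is
twice the maximum of $a$ on this block.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $\Ext^i(L(\eta),P(\mu))\neq 0$. Then, for some $j$, the
$j$-th term of the minimal tilting coresolution of $P(\mu)$ has a summand
$T(\lambda)$ with $\Ext^{i-j}(L(\eta),T(\lambda))\neq 0$. The two
conditions give $a(\eta)\leq i-j\leq b(\lambda)\leq j\leq a(\mu)$. Hence
\begin{equation}\label{e1}
\Ext^i(L(\eta),P(\mu))\neq 0\quad\Longrightarrow\quad
2a(\eta)\leq i\leq 2a(\mu).
\end{equation}
The conditions also give $K^P_r\subset K^T_r\subset K^I_r$. The classes
of indecomposable projective, tilting and injective objects form three
bases of $K_0(\cC)$. So $\dim K^P_r=\dim K^I_r$, and the three spaces
coincide.

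Let $r=b(\lambda)$. By (A) we have $\id T(\lambda)\leq r$. If the
inequality were strict, (A) would give
$[T(\lambda)]\in K^I_{r-1}=K^T_{r-1}$, which is false. Next let
$r=a(\mu)$. By \eqref{e1} we have $\id P(\mu)\leq 2r$. If the inequality
were strict, \eqref{e1} would give $[P(\mu)]\in K^I_{r-1}=K^P_{r-1}$,
which is false again. The same arguments in $\cC^{\mathrm{op}}$ complete
the proof of (i) and (ii).

Auslander regularity follows from (ii) and the left inequality in
\eqref{e1}. The global dimension of a block is finite, so it is the
largest projective dimension of an injective object in the block.
\end{proof}

\subsection{Right ideals with a common basis}\label{s3.2}

For $1\leq i\leq n$ and $0\leq k\leq\ell$ define
\[
U_i^k=T_{i-1}\cdots T_2T_1\prod_{r>k}(T_0-Q_r)\,H.
\]
Then $0=U_i^0\subset U_i^1\subset\dots\subset U_i^\ell=H$, and the braid
relations give
\begin{equation}\label{e2}
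T_iU_i^k=U_{i+1}^k,\qquad
T_jU_i^k=U_i^k\quad\text{for } j\geq 1,\ j\neq i-1,i.
\end{equation}

\begin{lemma}\label{l2}
$U_i^k$ is spanned by the $m_{\fs\ft}$ with $\comp_\fs(i)\leq k$.
\end{lemma}

\begin{proof}
For a function $\chi:\{1,\dots,n\}\to\{1,\dots,\ell\}$ let $Z_\chi$ be
the span of all $m_{\fs\ft}$ with $\comp_\fs=\chi$. Let $\nu$ be the
weight whose level function is the increasing rearrangement of $\chi$,
with at most one string of each level. Each of these $m_{\fs\ft}$ factors
as $T_d^*u_\nu hT_{d'}$. Here $d$ is the shortest coset representative
for $\mathfrak{S}_\nu$ determined by $\chi$, the element $d'$ runs
through all shortest representatives, and $h$ runs through the Murphy
basis of the Hecke algebra of $\mathfrak{S}_\nu$. So $Z_\chi$ has the
basis $T_d^*u_\nu T_w$, $w\in\mathfrak{S}_n$.

Let $s_i=(i,i+1)$. If $\chi(i)=\chi(i+1)$, then $T_iT_d^*=T_d^*T_j$ with
$s_j\in\mathfrak{S}_\nu$. As $T_j$ commutes with $u_\nu$, we get
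$T_iZ_\chi=Z_\chi$. If $\chi(i)<\chi(i+1)$, then
$T_iZ_\chi=Z_{\chi\circ s_i}$. If $\chi(i)>\chi(i+1)$, the quadratic
relation gives $T_iZ_\chi\subset Z_\chi+Z_{\chi\circ s_i}$. Therefore
$T_i$ maps $\bigoplus_{\chi(i)\leq k}Z_\chi$ into
$\bigoplus_{\chi(i+1)\leq k}Z_\chi$, and it is onto because the
dimensions agree. For $i=1$ the lemma is a special case of (F2), and the
general case follows from \eqref{e2} by induction.
\end{proof}

Let $\sigma$ be a pattern. Call $i$ {\em initial} if it is the smallest
element of its string. Let $J(\sigma)$ be obtained from $\{1,\dots,n\}$
by deleting the initial elements of the strings of level $\ell$, and put
\[
|\sigma|=|J(\sigma)|=n-\#\{\text{strings of }\sigma\text{ of level }\ell\}.
\]
To each $i\in J(\sigma)$ we attach a right ideal $N_i$ and a condition on
a standard tableau $\fs$:
\[
\begin{array}{|l||c|c|}
\hline
 & N_i & \text{condition}\\ \hline
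i\text{ is not initial} & (1+T_{i-1})H & \row_\fs(i)\leq\row_\fs(i-1)\\
\hline
i\text{ is initial} & U_i^{\kappa(i)} & \comp_\fs(i)\leq\kappa(i)\\
\hline
\end{array}
\]
Let $D_\sigma(\fs)$ be the set of those $i\in J(\sigma)$ for which the
condition holds. If $\nu$ is a weight, then $\fs\mapsto\nu(\fs)$ is a
bijection
\begin{equation}\label{e3}
\{\fs: D_\nu(\fs)=J(\nu)\}\longrightarrow
\{\text{semistandard tableaux of type }\nu\}.
\end{equation}
The inverse map writes the elements of a string into the nodes labelled
by this string, from the last row to the first and from left to right in
each row. Put
\[
N_\sigma=\bigcap_{i\in J(\sigma)}N_i,\qquad
R_\sigma=\sum_{i\in J(\sigma)}N_i,\qquad
P_\sigma=Y(N_\sigma),\qquad E_\sigma=Y(H)/Y(R_\sigma).
\]

\begin{lemma}\label{l3}
Fix a pattern $\sigma$. There is a basis $\{b_{\fs\ft}\}$ of $H$ with the
following properties.
\begin{enumerate}[(i)]
\item $b_{\fs\ft}=\sum_{\mathfrak{u}}c_{\fs\mathfrak{u}}m_{\mathfrak{u}\ft}$,
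where $(c_{\fs\mathfrak{u}})$ is a unitriangular matrix which depends on
the shape but not on $\ft$.
\item For $i\in J(\sigma)$, the ideal $N_i$ is spanned by the
$b_{\fs\ft}$ with $i\in D_\sigma(\fs)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\fs$, let $\eta$ be the weight with all levels equal to $\ell$ in
which $i-1$ and $i$ lie in one string exactly when $i\in D_\sigma(\fs)$
and $i$ is not initial for $\sigma$. The function $\row_\fs$ is weakly
decreasing on the strings of $\eta$, so $\sS=\eta(\fs)$ is semistandard.
Define $b_{\fs\ft}=m_{\sS\ft}\in M^\eta$. If $\mathfrak{u}\in\sS$ and
$\mathfrak{u}\neq\fs$, the sequence $\row_{\mathfrak{u}}$ is a
non-trivial rearrangement of $\row_\fs$ within the strings of $\eta$.
Hence it is lexicographically smaller. This proves (i).

Let $i\in D_\sigma(\fs)$. If $i$ is not initial, then
$b_{\fs\ft}\in M^\eta\subset N_i$. If $i$ is initial, it is also initial
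for $\eta$. Its whole $\eta$-string then lies in the components
$1,\dots,\kappa(i)$ of $\fs$. So $\comp_{\mathfrak{u}}(i)\leq\kappa(i)$
for all $\mathfrak{u}\in\sS$, and $b_{\fs\ft}\in N_i$ by Lemma~\ref{l2}.

It remains to see that $\dim N_i$ is the number of pairs $(\fs,\ft)$ with
$i\in D_\sigma(\fs)$. For initial $i$ this is Lemma~\ref{l2}. Otherwise
$N_i=M^\nu$, where $\nu$ is obtained from $\omega$ by joining $i-1$ and
$i$, and we use (F2) and \eqref{e3}.
\end{proof}

By (F2) and Lemma~\ref{l3}(i), the elements
$b_{\fs\sT}=\sum_{\ft\in\sT}b_{\fs\ft}$, with $\sT$ semistandard of type
$\mu$, form a basis of $Y(H)_\mu$. If a right ideal $N$ is spanned by all
$b_{\fs\ft}$ with $\fs$ in some set, then $Y(N)$ is spanned by all
$b_{\fs\sT}$ with $\fs$ in the same set. This applies to every sum and
every intersection of the $N_i$.

\begin{lemma}\label{l4}
Up to isomorphism, $P_\sigma$ and $E_\sigma$ depend only on the lengths
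and levels of the strings of $\sigma$, and not on their order.
\end{lemma}

\begin{proof}
Put $\rho(i)=\kappa(i)$ if $\kappa(i)<\ell$, and $\rho(i)=0$ otherwise.
On the left, $T_j$ acts as $q$ on $(1+T_j)H$ and as $-1$ modulo
$(1+T_j)H$. Hence \eqref{e2} gives
\[
N_\sigma=\bigcap_j(1+T_j)H\cap\bigcap_{i=1}^nU_i^{\kappa(i)},\qquad
R_\sigma=\sum_j(1+T_j)H+\sum_{i=1}^nU_i^{\rho(i)},
\]
where $j$ runs through the indices such that $j$ and $j+1$ lie in one
string. For $k\leq k'$ we have
\begin{equation}\label{e4}
T_i(U_i^k\cap U_{i+1}^{k'})=U_i^{k'}\cap U_{i+1}^k,\qquad
T_i(U_i^{k'}+U_{i+1}^k)=U_i^k+U_{i+1}^{k'}.
\end{equation}
Indeed, let $h\in U_i^k$. Then $T_ih\equiv qT_i^{-1}h$ modulo $U_i^{k'}$,
which gives the first equality, and $T_i^2h\equiv qh$ modulo
$U_{i+1}^{k'}$, which gives the second.

Let $\tilde\sigma$ be obtained from $\sigma$ by exchanging two
neighbouring strings. Let $g$ be the product of the $T_i$ along a shortest
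sequence of simple transpositions which moves the first string past the
second. Conjugation by $g$ takes the $T_j$ lying inside strings of
$\sigma$ to those lying inside strings of $\tilde\sigma$. Now apply
\eqref{e2} and \eqref{e4} to the factors of $g$, one at a time. If
$\kappa$ on the first string is at most $\kappa$ on the second, we get
$gN_\sigma=N_{\tilde\sigma}$. If $\rho$ on the first string is at least
$\rho$ on the second, we get $gR_\sigma=R_{\tilde\sigma}$. In the
remaining cases we interchange $\sigma$ and $\tilde\sigma$. Left
multiplication by $g$ is an automorphism of $Y(H)$, and the lemma
follows.
\end{proof}

\subsection{Projective and tilting modules attached to
patterns}\label{s3.3}

The elements $T_0$ and $-q^{-1}T_i$, $i\geq 1$, present $H$ as the
Ariki--Koike algebra with parameters $q^{-1},Q_\ell,\dots,Q_1$, and they
give the same elements $X_i$. Let $\cS'$ be the corresponding cyclotomic
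Schur algebra. The conjugates $\lambda'$ and $\fs'$ are obtained by
transposing all components and reversing their order. Conjugation
reverses the dominance order.

Call a pattern $\sigma$ a {\em coweight} if the function $\rho$ from the
proof of Lemma~\ref{l4} is weakly decreasing. Keeping the strings and
taking $\ell-\rho$ as the level function, we get a bijection
$\sigma\mapsto\sigma'$ from coweights to weights, with
$J(\sigma')=J(\sigma)$. Conjugation turns each condition in the table
above into its negation, so
\begin{equation}\label{e5}
D_{\sigma'}(\fs')=J(\sigma)\setminus D_\sigma(\fs).
\end{equation}
The element $m_{\sigma'}$ for the second set of generators is
\[
y_\sigma=\prod_{i=1}^n\prod_{k\leq\rho(i)}(X_i-Q_k)
\sum_{w\in\mathfrak{S}_\sigma}(-q)^{-l(w)}T_w .
\]

\begin{proposition}\label{p5}
\begin{enumerate}[(i)]
\item If $\nu$ is a weight, then $N_\nu=M^\nu$. Hence $P_\sigma$ is
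projective for every pattern $\sigma$.
\item $E_\sigma$ is a tilting module for every pattern $\sigma$. If
$\sigma$ is a coweight, then $E_\sigma\cong y_\sigma Y(H)$, and
$(E_\sigma:\Delta(\lambda))$ is the number of semistandard
$\lambda'$-tableaux of type $\sigma'$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $M^\nu\subset N_i$ for $i\in J(\nu)$. This is clear if $i$ is not
initial, and follows from (F2) and Lemma~\ref{l2} otherwise. By
Lemma~\ref{l3}, \eqref{e3} and (F2), $\dim N_\nu=\dim M^\nu$. Together
with Lemma~\ref{l4}, this proves (i).

For (ii) we may assume, by Lemma~\ref{l4}, that $\sigma$ is a coweight.
In the layer of shape $\lambda$ of the cell filtration of $Y(H)$, the
$m_{\fs\sT}$ with a fixed $\fs$ span a copy of $\Delta(\lambda)$, and the
action does not depend on $\fs$. By Lemma~\ref{l3}(i) the same holds for
the $b_{\fs\sT}$. Hence $E_\sigma$ has a standard filtration, with one
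$\Delta(\lambda)$ for each $\lambda$-tableau $\fs$ such that
$D_\sigma(\fs)=\varnothing$. By \eqref{e5} and \eqref{e3} the
multiplicities are as stated. The same count and (F2) for $\cS'$ give
$\dim H/R_\sigma=\dim y_\sigma H$.

Write $y=y_\sigma$. We claim that $yN_i=0$ for $i\in J(\sigma)$. If $i$
is not initial, then $y(1+T_{i-1})=0$. Let $i$ be initial, of level
$k<\ell$. Since $\rho$ is weakly decreasing, $y$ is a left multiple of
$\prod_{j\leq i}\prod_{r\leq k}(X_j-Q_r)$. This product commutes with
$T_1,\dots,T_{i-1}$ and annihilates $\prod_{r>k}(T_0-Q_r)$. The claim
follows. Comparing dimensions, we see that $R_\sigma$ is the right
annihilator of $y$. Therefore $E_\sigma\cong yY(H)$.

It remains to show that $yY(H)$ is self-dual. Define a bilinear form on
$Y(H)$ by making different weight spaces orthogonal and setting
\[
\langle hm_\mu,h'm_\mu\rangle=\tau(hm_\mu h'^*).
\]
It is well defined, and it is non-degenerate because $\tau$ is. For
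$f:M^\mu\to M^\nu$, both $\langle(hm_\nu)f,h'm_\mu\rangle$ and
$\langle hm_\nu,(h'm_\mu)f^*\rangle$ are equal to
$\tau(hf(m_\mu)h'^*)$, so the form is contravariant. As $y^*=y$ and
$\tau$ is a trace, $\langle yv,v'\rangle=\langle v,yv'\rangle$. Thus
$(yv,yv')\mapsto\langle yv,v'\rangle$ is a non-degenerate contravariant
form on $yY(H)$.
\end{proof}

For $K\subset J(\sigma)$ define a pattern $\sigma_K$ as follows: start a
new string at every $i\notin K$ and give this string the level $\ell$.
The other strings keep their levels. Then $J(\sigma_K)=K$, and the ideals
$N_i$, $i\in K$, are the same for $\sigma_K$ and $\sigma$.

\begin{proposition}\label{p6}
For every pattern $\sigma$ there are exact sequences
\begin{gather}
0\to P_\sigma\to\dots\to\bigoplus_{|K|=2}P_{\sigma_K}\to
\bigoplus_{|K|=1}P_{\sigma_K}\to Y(H)\to E_\sigma\to 0,\label{e6}\\
0\to P_\sigma\to Y(H)\to\bigoplus_{|K|=1}E_{\sigma_K}\to
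\bigoplus_{|K|=2}E_{\sigma_K}\to\dots\to E_\sigma\to 0.\label{e7}
\end{gather}
They are a projective resolution of $E_\sigma$ and a tilting coresolution
of $P_\sigma$, both of length $|\sigma|$, with $j$-th terms indexed by
the $K\subset J(\sigma)$ of size $j$.
\end{proposition}

\begin{proof}
The differentials are the usual alternating sums of inclusions in
\eqref{e6} and of projections in \eqref{e7}. The term $Y(H)$ corresponds
to $K=\varnothing$. Omit the modules being resolved. As complexes of
vector spaces, both sequences split into direct sums indexed by the basis
vectors $b_{\fs\sT}$.

In \eqref{e6}, the summand of $b_{\fs\sT}$ is the augmented chain complex
of the simplex with vertex set $D_\sigma(\fs)$. It is exact unless this
set is empty, and the $b_{\fs\sT}$ with $D_\sigma(\fs)=\varnothing$ form
a basis of $E_\sigma$. In \eqref{e7}, the summand is the augmented
cochain complex of the simplex on $J(\sigma)\setminus D_\sigma(\fs)$. It
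is exact unless $D_\sigma(\fs)=J(\sigma)$, and these $b_{\fs\sT}$ form a
basis of $P_\sigma$.
\end{proof}

\subsection{The formulas}\label{s3.4}

For a multipartition $\lambda$ of $n$ define
\[
a(\lambda)=\min\{|\nu|: \nu\text{ is a weight and }L(\lambda)_\nu\neq 0\}.
\]
So $n-a(\lambda)$ is the largest number of parts in the last component of
a weight of $L(\lambda)$. Let $a'$ be the same function for $\cS'$.

\begin{theorem}\label{t7}
For any field and any non-zero parameters we have:
\begin{enumerate}[(i)]
\item $\pd I(\lambda)=2a(\lambda)$.
\item $\pd T(\lambda)=a'(\lambda')$.
\item $\cS$ is Auslander regular. The global dimension of a block is
twice the maximum of $a$ on this block; in particular, it is at most
$2n$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{l4} and Proposition~\ref{p5}(i), $a(\mu)$ is the least
$|\sigma|$ such that $P(\mu)$ is a summand of $P_\sigma$. Put
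$b(\lambda)=a'(\lambda')$. We first show that $b(\lambda)$ is the least
$|\sigma|$ such that $T(\lambda)$ is a summand of $E_\sigma$. By
Lemma~\ref{l4} it is enough to consider coweights.

For coweights $\sigma$ and $\pi$, restriction to the $\omega$-weight
space gives a map
\[
\Hom_\cS(E_\sigma,E_\pi)\to\Hom_H(y_\sigma H,y_\pi H).
\]
It is injective, since $E_\sigma$ is generated by this weight space. The
first space has dimension
$\sum_\mu(E_\sigma:\Delta(\mu))(E_\pi:\Delta(\mu))$. So does the second,
by Proposition~\ref{p5}(ii) and (F3) for $\cS'$. Hence
$\End_\cS(\bigoplus_\sigma E_\sigma)\cong\cS'$, and $E_\sigma$ decomposes
in the same way as the projective $\cS'$-module attached to the weight
$\sigma'$. If $\sigma'=\lambda'$, the former is the sum of $T(\lambda)$
and some $T(\mu)$ with $\mu\lhd\lambda$. The latter is the sum of
$P(\lambda')$ and some $P(\mu')$ with $\mu'\rhd\lambda'$. By induction on
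the dominance order, $T(\lambda)$ corresponds to $P(\lambda')$. As
$|\sigma|=|\sigma'|$, the description of $b(\lambda)$ follows.

Choose $\sigma$ with $|\sigma|=b(\lambda)$ such that $T(\lambda)$ is a
summand of $E_\sigma$. The minimal projective resolution of $T(\lambda)$
is a summand of \eqref{e6}. If $P(\mu)$ occurs in its $j$-th term, then
$j\leq b(\lambda)$, and $P(\mu)$ is a summand of some $P_{\sigma_K}$ with
$|\sigma_K|=j$. Hence $a(\mu)\leq j$. This is (A) for the opposite
category.

Next choose $\sigma$ with $|\sigma|=a(\mu)$ such that $P(\mu)$ is a
summand of $P_\sigma$. The minimal tilting coresolution of $P(\mu)$ is a
summand of \eqref{e7}, and (B) follows in the same way. Because of the
duality, both conditions hold in the module category and in its opposite.
Now apply Proposition~\ref{p1}.
\end{proof}

\begin{remark}\label{r8}
For $\ell=1$ the sequence \eqref{e6} is the familiar resolution of a
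tensor product of exterior powers by tensor products of divided powers,
compare \cite{To} and \cite[Section~4.8]{Do}. The description of tilting
modules through the elements $y_\sigma$, and of the Ringel dual as
$\cS'$, is due to Mathas, \cite{Mat}. We included proofs because we allow
all non-zero parameters.
\end{remark}

\section{The global dimension of a block}\label{s4}

\subsection{Blocks and the Fock space}\label{s4.1}

In this section $q\neq 1$ and $Q_k=q^{r_k}$ with $r_k\in\mathbb{Z}$. Let
$e\in\{2,3,\dots,\infty\}$ be the order of $q$. Residues are taken in
$\mathbb{Z}/e\mathbb{Z}$, or in $\mathbb{Z}$ if $e=\infty$. Let
$\alpha_i$ and $\Lambda_i$ be the simple roots and the fundamental
weights of $\widehat{\mathfrak{sl}}_e$, or of $\mathfrak{sl}_\infty$, and
put $\Lambda=\sum_k\Lambda_{r_k}$. The node $x$ in row $i$ and column $j$
of the component $k$ has residue $\mathrm{res}(x)=r_k+j-i$. The
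{\em content} of a multipartition is
$\beta=\sum_x\alpha_{\mathrm{res}(x)}$, so its height $\hgt\beta$ is the
rank $n$. By \cite{LM}, the multipartitions of content $\beta$ form one
block $\cS_\beta$.

We use the restriction and induction functors of Wada,
\cite[Sections~2--5]{Wa}. As a vector space, the restriction of $V$ is
the sum of the $V_\nu$ over the weights whose last string has length $1$
and level $\ell$. The two functors are exact and biadjoint. The Schur
functor $V\mapsto V_\omega$ intertwines them with restriction and
induction for the algebras $H_n$. Projections onto blocks split them into
biadjoint summands $\mathrm{E}_i$ and $\mathrm{F}_i$. The class
$[\mathrm{E}_i\Delta(\lambda)]$, respectively
$[\mathrm{F}_i\Delta(\lambda)]$, is the sum of the $[\Delta(\mu)]$ over
all $\mu$ obtained from $\lambda$ by removing, respectively adding, a
node of residue $i$. This makes the sum of the Grothendieck groups into
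the Fock space, an integrable module in which $\cS_\beta$ gives the
weight space of weight $\Lambda-\beta$.

The Schur functor is fully faithful on projective modules, and induction
is exact and preserves projective modules. So the endomorphisms of powers
of the Hecke algebra induction given by the $X_j$ and the $T_j$ lift to
$\cS$, together with their relations. Hence each pair
$(\mathrm{E}_i,\mathrm{F}_i)$ is an $\mathfrak{sl}_2$-categorification in
the sense of \cite{CR}. We need one consequence:
\begin{equation}\label{e8}
\text{the kernel of $[\mathrm{E}_i]$ is spanned by classes of simple
modules.}
\end{equation}
Indeed, let $L$ be simple, and let $\varepsilon$ be maximal with
$\mathrm{E}_i^\varepsilon L\neq 0$. By \cite[Proposition~5.20]{CR}, the
module $L'=\mathrm{E}_i^{(\varepsilon)}L$ is simple and $L$ is the socle
of $\mathrm{F}_i^{(\varepsilon)}L'$. Given a linear combination of simple
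classes, take the largest $\varepsilon$ which occurs in it. Then
$[\mathrm{E}_i]^\varepsilon$ does not annihilate this combination, and
\eqref{e8} follows.

\subsection{The closed formula}\label{s4.2}

Let $\Lambda-\beta^+$ be the dominant weight in the Weyl group orbit of
$\Lambda-\beta$. It is reached by applying simple reflections, each of
which lowers the height of $\beta$. So $\hgt\beta^+$ is the smallest rank
of a block in this orbit.

\begin{theorem}\label{t9}
Let $\ell\geq 2$. Then, over any field,
\[
\gl\cS_\beta=2\hgt\beta^+.
\]
\end{theorem}

\begin{proof}
We first reduce to the case $\beta=\beta^+$. As with translation functors
in \cite{Ma1}, the point is that an exact functor which preserves
projective modules cannot increase projective dimensions. In level one
the next lemma is obtained in \cite{FHK} from derived equivalences.

\begin{lemma}\label{l10}
$\gl\cS_\beta$ depends only on the orbit of $\Lambda-\beta$.
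\end{lemma}

\begin{proof}
It is enough to compare $\beta$ with $\beta+k\alpha_i$, where
$k=\langle\Lambda-\beta,\alpha_i^\vee\rangle\geq 0$. By the representation
theory of $\mathfrak{sl}_2$, the functors $\mathrm{F}_i^k$ and
$\mathrm{E}_i^k$ between these two blocks annihilate no simple module.
Let $d=\gl\cS_\beta$, and let $L$ be a simple $\cS_\beta$-module with
$\pd L=d$. The adjunction map $L\to\mathrm{E}_i^k\mathrm{F}_i^kL$ is
non-zero, hence injective. As $\Ext^{d+1}$ vanishes on the block, we get
\[
d=\pd\mathrm{E}_i^k\mathrm{F}_i^kL\leq\pd\mathrm{F}_i^kL\leq
\gl\cS_{\beta+k\alpha_i}.
\]
Interchanging the two functors gives the opposite inequality.
\end{proof}

By Theorem~\ref{t7}(iii), it remains to prove the following.

\begin{lemma}\label{l11}
Let $\ell\geq 2$, let $\Lambda-\beta$ be dominant, and let $\lambda$ be
maximal in the dominance order among the multipartitions of content
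$\beta$. Then no weight of $L(\lambda)$ has a string of level $\ell$. In
other words, $a(\lambda)=n$.
\end{lemma}

\begin{proof}
Write $L=L(\lambda)$.

{\em Step 1: strings of length one.} Fix a residue $i$. The number of
addable $i$-nodes of $\lambda$ minus the number of removable ones is
$\langle\Lambda-\beta,\alpha_i^\vee\rangle\geq 0$. Choose distinct
addable partners for the removable $i$-nodes. For a set $A$ of removable
$i$-nodes, let $\lambda_A$ be obtained by moving the nodes of $A$ to
their partners. The class $\sum_A(-1)^{|A|}[\Delta(\lambda_A)]$ is
annihilated by $[\mathrm{E}_i]$, since the terms cancel in pairs. As
$\lambda$ is maximal, $[L]$ occurs in this class with coefficient $1$. So
$\mathrm{E}_iL=0$ by \eqref{e8}. This holds for all $i$. By
Lemma~\ref{l4}, $L_\eta=0$ whenever the weight $\eta$ has a string of
length $1$ and level $\ell$.

\smallskip
{\em Step 2: residues.} Suppose that $L_\nu\neq 0$ and that the strings
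of level $\ell$ in $\nu$ cover $\{n-m+1,\dots,n\}$, where $m>0$. Let $R$
be one of these strings and let $r$ be its initial element. With an
indeterminate $t$, put
\[
c_R(t)=\prod_{i\in R}(1-tX_i),\qquad
g_j=tX_j\prod_{i\in R,\ i<j}(1-qtX_i)\prod_{i\in R,\ i>j}(1-tX_i)
\]
for $j\in R$. The coefficients of $c_R(t)$ commute with $m_\nu$. So they
are endomorphisms of $M^\nu$ and act on $\nu$-weight spaces.

If $j,j+1\in R$, then $T_jX_jm_\nu=X_{j+1}m_\nu$ and
$T_jX_jX_{j+1}m_\nu=qX_jX_{j+1}m_\nu$. Hence
$T_jg_jm_\nu=g_{j+1}m_\nu$. Put $h=\sum_{j\in R}T_{j-1}\cdots T_r$, where
the term for $j=r$ is $1$. The sum of the $g_j$ telescopes, and we obtain
\begin{equation}\label{e9}
(1-q)\,hg_rm_\nu=(1-q)\sum_{j\in R}g_jm_\nu=
\big(c_R(qt)-c_R(t)\big)m_\nu .
\end{equation}
Let $\eta$ be obtained from $\nu$ by making $\{r\}$ a separate string.
Then $M^\nu\subset M^\eta$, the coefficients of $g_r$ commute with
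$m_\eta$, and $hm_\eta=m_\nu$. By \eqref{e9}, the coefficients of
$c_R(qt)-c_R(t)$, as endomorphisms of $M^\nu$, factor through $M^\eta$.
By Step~1 they act on $L_\nu$ as zero.

Let $Z$ be the algebra of symmetric polynomials in
$X_{n-m+1},\dots,X_n$. It is generated by the coefficients of
$c(t)=\prod_Rc_R(t)$, and we have shown that $c(qt)=c(t)$ on $L_\nu$. The
eigenvalues of the $X_i$ are powers of $q$. So a character of $Z$ which
occurs in $L_\nu$ is given by a multiset of $m$ powers of $q$, and this
multiset is stable under multiplication by $q$. Therefore $e$ is finite,
$e$ divides $m$, and every residue occurs $m/e$ times. Denote this
character by $\gamma$. It is the only character of $Z$ which occurs in
$L_\nu$.

\smallskip
{\em Step 3: the action of $Z$ on $S^\lambda$.} Let $F\subset S^\lambda$
be spanned by those $m_\ft$ for which $n-m+1,\dots,n$ do not all lie in
the first row of the first component. Apply the branching rule
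\cite[Proposition~1.9]{AM} $m$ times. It shows that the restriction of
$S^\lambda$ to $H_{n-m}$ has a filtration with one factor $S^\mu$ for
each way of placing $n-m+1,\dots,n$, where $\mu$ is the remaining shape.
Moreover, $F$ is a term of this filtration, and $S^\lambda/F$ is zero or
a single factor. Symmetric polynomials in all the $X_i$ act on a cell
module by evaluation at the $q^{\mathrm{res}(x)}$. We use this for $H_n$
and for $H_{n-m}$. It follows that $c(t)$ preserves the filtration and
acts on a factor $S^\mu$ as the scalar
\[
\prod_{x\in\lambda\setminus\mu}\big(1-tq^{\mathrm{res}(x)}\big).
\]

Suppose that the character of $Z$ on $S^\mu$ is $\gamma$. Add $m$ nodes
to the first row of the first component of $\mu$. The result dominates
$\lambda$, and it has content $\beta$ because $e$ divides $m$. By
maximality it equals $\lambda$. Hence $\gamma$ does not occur in $F$. As
$\gamma$ occurs in $\Delta(\lambda)_\nu\subset S^\lambda$, the algebra
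$Z$ acts on $S^\lambda/F$ by the scalars $\gamma$. Now put
\[
z=\prod_{i>n-m}(X_i-Q_\ell)\in Z.
\]
Every residue occurs in $\gamma$, so $\gamma(z)=0$. Thus
$S^\lambda z\subset F$.

\smallskip
{\em Step 4: lowering the level.} Since $\ell\geq 2$, we can form a
weight $\nu^-$ by giving the level $\ell-1$ to all strings of level
$\ell$ in $\nu$. Then $m_{\nu^-}=m_\nu z$. Let
$\iota:M^{\nu^-}\to M^\nu$ be the inclusion, so that
$\iota^*(m_\nu)=m_{\nu^-}$. The element $\iota$ acts as right
multiplication by $z$ from $\Delta(\lambda)_\nu$ to
$\Delta(\lambda)_{\nu^-}$. The element $\iota^*$ acts as the inclusion of
$\Delta(\lambda)_{\nu^-}$ in $\Delta(\lambda)_\nu$. Both maps commute
with $Z$.

By Step~3, $\Delta(\lambda)_\nu\iota\subset F$, so $\gamma$ does not
occur in $L_\nu\iota$. By Step~2, no other character occurs there. Hence
$L_\nu\iota=0$. Since $L$ is self-dual, also $L_{\nu^-}\iota^*=0$.

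Finally, let $\sT$ be a semistandard $\lambda$-tableau of type $\nu$. If
all its entries of level $\ell$ lie in the first row of the first
component, then $\sT$ is also semistandard of type $\nu^-$. In this case
$m_\sT\in\Delta(\lambda)_{\nu^-}\iota^*$. Otherwise
$m_\sT\in F\cap\Delta(\lambda)_\nu$, a $Z$-module in which $\gamma$ does
not occur. In both cases the image of $m_\sT$ in $L_\nu$ is zero. So
$L_\nu=0$, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{t9}.
\end{proof}

\subsection{Consequences and examples}\label{s4.3}

\begin{corollary}\label{c12}
Let $\ell\geq 2$. Then $\gl\cS_n$ depends only on $n$, $e$ and $\Lambda$,
and not on the characteristic or on the order of the $Q_k$. It equals
$2n$ if and only if $\Lambda-\beta$ is dominant for the content $\beta$
of some multipartition of $n$. This is the case whenever $e$ divides $n$.
\end{corollary}

\begin{proof}
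The first two claims follow from Theorem~\ref{t9}. If $e$ divides $n$,
the content of $((n),\varnothing,\dots,\varnothing)$ is a multiple of the
null root.
\end{proof}

\begin{example}\label{ex13}
Let $\ell=2$, $e=3$ and $Q_1=Q_2=1$, and write
$\delta=\alpha_0+\alpha_1+\alpha_2$. The weight $2\Lambda_0-\beta$ is
dominant exactly for $\beta=k\delta$ and $\beta=k\delta+\alpha_0$. For
$\beta=k\delta+\alpha_0+\alpha_1$ we have $\beta^+=k\delta+\alpha_0$. All
three contents occur for $((n),\varnothing)$. So, in every characteristic
in which such a $q$ exists,
\[
\begin{array}{|r||c|c|c|}
\hline
n \bmod 3 & 0 & 1 & 2\\ \hline
\gl\cS_n & 2n & 2n & 2n-2\\ \hline
\end{array}
\]
\end{example}

\begin{remark}\label{r14}
Let $q\neq 1$ and let the $Q_k$ be arbitrary non-zero scalars, listed so
that the members of each $q$-orbit are consecutive. By \cite{DM}, a block
is then Morita equivalent to a tensor product of blocks, one for each
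orbit. Its global dimension is the sum of their global dimensions. These
are given by Theorem~\ref{t9}, or by \cite{FHK} for an orbit with only
one parameter. For $q=1$ we have Theorem~\ref{t7}, but we do not give a
closed formula.
\end{remark}

\begin{remark}\label{r15}
Over $\mathbb{C}$, and under restrictions on the parameters, the module
category of $\cS$ is a Cherednik category $\cO$, see \cite{Ro}. By
Theorems~\ref{t7} and~\ref{t16}, the simple modules with $a(\lambda)=n$
then correspond to the finite-dimensional ones. These were counted by
Shan and Vasserot, \cite{SV}. The proof of Lemma~\ref{l11} does not use
their results.
\end{remark}

\section{Category $\cO$ for rational Cherednik algebras}\label{s5}

Let $W$ be a finite complex reflection group acting on a space $\fh$ of
dimension $n$. Let $\mathbf{H}$ be its rational Cherednik algebra at
$t=1$, with an arbitrary parameter. The category $\cO$ consists of the
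finitely generated $\mathbf{H}$-modules on which $\fh$ acts locally
nilpotently. It is a highest weight category whose simple objects are
indexed by the irreducible representations of $W$, \cite{GGOR}. Its
objects are finitely generated over $\mathbb{C}[\fh]$. For a simple
object $L$, let $a(L)$ be the codimension of its support in $\fh$, and
put $a(\lambda)=a(L(\lambda))$. We use the same notation in the analogous
category $\cO^r$ of right modules.

By \cite[Section~4]{GGOR}, see in particular Proposition~4.10 there, the
functor $\mathrm{D}=\mathrm{RHom}_{\mathbf{H}}(-,\mathbf{H})[n]$ is an
anti-equivalence from $\mathcal{D}^b(\cO)$ to $\mathcal{D}^b(\cO^r)$, and
its inverse has the same form. It sends $\Delta(\lambda)$ to the standard
right module attached to $\lambda^\dagger=(\lambda\otimes\wedge^n\fh)^*$,
and $T(\lambda)$ to the projective cover $P^r(\lambda^\dagger)$ of the
simple module $L^r(\lambda^\dagger)$.

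\begin{theorem}\label{t16}
\begin{enumerate}[(i)]
\item $\pd I(\lambda)=2a(\lambda)$.
\item $\pd T(\lambda)=a(L^r(\lambda^\dagger))$.
\item $\cO$ is Auslander regular. The global dimension of a block is
twice the largest codimension of the support of a simple module in this
block.
\end{enumerate}
In particular, $\gl\cO=2n$ if and only if $\mathbf{H}$ has a non-zero
finite-dimensional module.
\end{theorem}

\begin{proof}
We use the perversity of $\mathrm{D}$, \cite{Lo}, in the following form.
For simple modules $L$ and $L'$,
\begin{equation}\label{e10}
[\mathrm{H}^j(\mathrm{D}^{\pm1}L):L']\neq 0\quad\Longrightarrow\quad
a(L)\leq j\leq a(L').
\end{equation}
We recall the reason. For a good filtration on $L$, the support of
$\mathrm{gr}L$ has codimension $n+a(L)$ in $\fh\oplus\fh^*$, and
$\mathrm{gr}\Ext^{n+j}(L,\mathbf{H})$ is a subquotient of
$\Ext^{n+j}(\mathrm{gr}L,\mathrm{gr}\mathbf{H})$. The latter vanishes for
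$j<a(L)$, and its support has codimension at least $n+j$.

Put $b(\lambda)=a(L^r(\lambda^\dagger))$. We have
\[
\dim\Ext^j_\cO(L(\mu),T(\lambda))=
\dim\Hom(P^r(\lambda^\dagger),\mathrm{D}L(\mu)[j])=
[\mathrm{H}^j(\mathrm{D}L(\mu)):L^r(\lambda^\dagger)].
\]
So \eqref{e10} gives (A) for $\cO$. Further, $\mathrm{D}$ sends the
minimal tilting resolution of $I(\mu)$ to a minimal complex of projective
modules. Hence the multiplicity of $T(\lambda)$ in its $j$-th term is
\[
\dim\Hom(\mathrm{D}I(\mu),L^r(\lambda^\dagger)[-j])=
[\mathrm{H}^j(\mathrm{D}^{-1}L^r(\lambda^\dagger)):L(\mu)].
\]
So \eqref{e10} gives (B) for $\cO^{\mathrm{op}}$. In the notation of
Subsection~\ref{s3.1}, these two statements imply that the
$[T(\lambda)]$ with $b(\lambda)\leq r$ span $K^I_r$.

The naive duality of \cite[Section~4]{GGOR} identifies
$\cO^{\mathrm{op}}$ with the category $\cO$ of another rational Cherednik
algebra. It preserves the dimensions of graded components. These
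determine the dimension of the support, so the function $a$ is preserved.
The previous paragraph, applied to this category, gives (A) for
$\cO^{\mathrm{op}}$ and (B) for $\cO$, with $a$ and some function
$\tilde b$. It also shows that the $[T(\lambda)]$ with
$\tilde b(\lambda)\leq r$ span $K^P_r$.

By \cite[Proposition~3.3]{GGOR}, $[\Delta(\lambda)]=[\nabla(\lambda)]$
for all $\lambda$. BGG reciprocity then gives $[P(\mu)]=[I(\mu)]$, so
$K^P_r=K^I_r$ for all $r$. Therefore $\tilde b=b$, and (i)--(iii) follow
from Proposition~\ref{p1}. Finally, finite-dimensional modules belong to
$\cO$, and they are exactly the objects supported at the origin.
\end{proof}

\end{document}
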